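\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\FF{\mathbb F}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}

\begin{document}

\title{\bf The binomial length conjecture\\ for pairs of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Our main result is this.

\noindent{\bf Theorem.} {\sl Let $R$ be a regular local ring of dimension
$n$, and let $1\le k\le n$. The identities
\[
\ell\bigl(\Tor_i^R(R/I,R/J)\bigr)=\binom ki\,\ell\bigl(R/(I+J)\bigr),
\qquad 0\le i\le k,
\]
hold for all ideals $I$ and $J$ generated by regular sequences of lengths
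$k$ and $n$ if and only if $k\le2$. For $k\ge3$ the left-hand side can be the
larger one for all $0<i<k$. For $k\ge3$ and $n\ge4$ it can also be the smaller
one for all $0<i<k$.}

\noindent The symbol $\ell$ denotes length. The identities were conjectured by
Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella.
\end{abstract}

\section{Introduction}

This paper settles a conjecture on the lengths of the modules
$\Tor_i^R(R/I,R/J)$, where $I$ and $J$ are complete intersection ideals of a
regular local ring $R$ and $J$ has finite colength. The conjecture says that
these lengths are proportional to the binomial coefficients $\binom ki$,
where $k$ is the height of $I$. The methods are elementary and rest on Koszul
homology.

The conjecture was made by Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto
and Tomazella \cite{lnot} in their work on the Bruce--Roberts numbers. There
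$I$ defines an isolated complete intersection singularity and $J$ is the
Jacobian ideal of a function. They proved the case $k=2$. Boix and
Lima-Pereira \cite{boix} studied the statement as a local variant of the
Buchsbaum--Eisenbud--Horrocks conjecture. Among other things, they treated the
cases $I\subseteq J$ and $J\subseteq I$, reduced the problem to the range
$i\le k/2$, and thereby reproved the case $k=2$. We show that the conjecture
fails for every $k\ge3$, over every regular local ring of dimension at least
$k$. It also fails in the geometric situation from which it came.

The Buchsbaum--Eisenbud--Horrocks conjecture \cite{be}, \cite{hartshorne} is a
lower bound, so one might hope that the binomial formula survives as a lower
bound, at least after summation over $i$. Indeed, Walker's proof of the total
rank conjecture \cite{walker} shows that, for a module $M$ of finite length
over an $n$-dimensional regular local ring in which $2$ is invertible,
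$\Tor^R(M,M)$ has length at least $2^n\ell(M)$. We show that these weaker forms
fail too. The total length of $\Tor^R(R/I,R/J)$ can be smaller than
$2^k\ell(R/(I+J))$ by a factor exponential in $k$. Our examples do not
contradict the Buchsbaum--Eisenbud--Horrocks conjecture itself.

The lower bound does hold when $R/(I+J)$ is smoothable. Our counterexample to
it therefore uses a non-smoothable algebra, one with Hilbert function
$(1,4,3)$. Such algebras were found by Iarrobino and Emsalem \cite{ie} and
analysed by Cartwright, Erman, Velasco and Viray \cite{cevv}. The particular
algebra below is their standard example, and the $12\times12$ matrix on which
our calculation turns has the same shape as the matrix whose Pfaffian detects
smoothability in \cite{cevv}. We also compute the error in the formula for
$\Tor_1$ in embedding dimension three. For this we borrow from \cite{walker}
the use of the second Adams operation of Gillet and Soul\'e \cite{gs}.

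\section{The length theorem}\label{statement}

We begin with the notation. Let $(R,\fm)$ be a regular local ring of dimension
$n$; it need not contain a field. Let $1\le k\le n$. A {\em $k$-pair\/} in $R$
consists of an ideal $I$ generated by a regular sequence of length $k$ in $\fm$
and an ideal $J$ generated by a regular sequence of length $n$ in $\fm$. Given a
$k$-pair, write
\[
B=R/(I+J),\qquad t_i=\ell\bigl(\Tor_i^R(R/I,R/J)\bigr),\qquad
T(z)=\sum_{i=0}^k t_iz^i .
\]
Thus $t_0=\ell(B)$. The conjecture of \cite{lnot} is the identity
\begin{equation}\label{conj}
T(z)=t_0(1+z)^k .
\end{equation}
Two polynomials will measure its failure:
\begin{align}
P_+(z)&=4+14z+14z^2+4z^3=4(1+z)^3+2z(1+z),\label{plus}\\
P_-(z)&=8+22z+22z^2+8z^3=8(1+z)^3-2z(1+z).\label{minus}
\end{align}

\begin{Theorem}[Length theorem]\label{main}
The identity \eqref{conj} holds for all $k$-pairs in $R$ if and only if
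$k\le2$. Moreover, given integers $a,b\ge0$ with $3a+3b\le k$ and
$3a+4b\le n$, there is a $k$-pair in $R$ with
\begin{equation}\label{product}
T(z)=P_+(z)^a\,P_-(z)^b\,(1+z)^{k-3a-3b}.
\end{equation}
In particular:
\begin{enumerate}
\item[{\rm (i)}] for $k\ge3$, some $k$-pair has
$t_i=\binom ki t_0+2\binom{k-2}{i-1}$ for $0<i<k$;
\item[{\rm (ii)}] for $k\ge3$ and $n\ge4$, some $k$-pair has
$t_i=\binom ki t_0-2\binom{k-2}{i-1}$ for $0<i<k$;
\item[{\rm (iii)}] the ratio $T(1)/(2^kt_0)$ takes the value
$(9/8)^{\lfloor k/3\rfloor}$ for some $k$-pair and the value
$(15/16)^{\lfloor k/4\rfloor}$ for some $k$-pair.
\end{enumerate}
\end{Theorem}

The assertion for $k\le2$ is the known one \cite{lnot}, \cite{boix}; its short
proof is included for completeness. By (iii), neither inequality between the
two sides of \eqref{conj} can be restored by a constant factor independent of
$k$.

The first complement places a counterexample in the setting of singularity
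theory. The other two describe what remains true.

\medskip
\noindent{\bf Complement I.} {\sl Let $R=\CC\{x,y,u,v\}$, and let $J$ be the
Jacobian ideal of $f=x^3+y^3+u^3+v^3$. There are three quadratic forms whose
ideal $I$ defines an isolated complete intersection singularity $X$ of
dimension one, such that $f|_X$ has an isolated critical point and
$T(z)=P_-(z)$. Thus
\[
\dim_{\CC}\frac{I\cap J}{IJ}=22<24=3\dim_{\CC}\frac R{I+J}.
\]}

\noindent{\bf Complement II.} {\sl Let $(I,J)$ be a $k$-pair, and let $\omega$
be the canonical module of $B$. When $B$ has embedding dimension at most two,
\eqref{conj} holds. When $B$ has embedding dimension at most three and $2$ is
invertible in $R$,
\begin{equation}\label{error}
t_1-kt_0=\ell(\Sym^2_B\omega)-\ell(\omega).
\end{equation}}

Call an $\fm$-primary ideal $\fa$ {\em smoothable\/} when it is the reduction
modulo $s$ of an ideal $\tilde\fa$ of $R[[s]]$ with the following two
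properties: the element $s$ is a non-zero-divisor on $R[[s]]/\tilde\fa$, and
$\tilde\fa$ is a complete intersection at each of its minimal primes. For a
power series ring over an algebraically closed field, this includes every flat
limit of ideals of distinct points.

\medskip
\noindent{\bf Complement III.} {\sl Let $(I,J)$ be a $k$-pair such that $I+J$
is smoothable. Then $t_i\ge\binom ki t_0$ for every $i$.}
\medskip

Over an algebraically closed field of characteristic other than $2$ and $3$,
every subscheme of affine space of length at most seven is a limit of distinct
points \cite{cevv}. For power series rings over such a field, the value
$t_0=8$ in \eqref{minus} is therefore the least for which the lower bound can
fail.

The theorem decides the conjecture for all $n$ and $k$. It also decides the
weaker assertion $t_i\ge\binom ki t_0$, except when $n=k=3$. We do not settle
the weaker assertion in that case. When $2$ is invertible, \eqref{error} shows
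that it amounts there to the inequality $\ell(\Sym^2_B\omega)\ge\ell(\omega)$.

\section{Some technical preliminaries}\label{prelim}

Given a sequence $g=(g_1,\dots,g_N)$ in a commutative ring $A$, denote the
Koszul complex by $K(g;A)$ and its homology by $H(g;A)$. The basis of $K_1$ is
$e_1,\dots,e_N$, with $de_j=g_j$. We use the standard facts in
\cite[\S1.6]{bh}. In particular, let $A$ be local, let $g$ lie in the maximal
ideal, and let $g'$ be a minimal system of $\mu$ generators of the same ideal.
Then
\begin{equation}\label{redundant}
H(g;A)\cong H(g';A)\otimes_A\Lambda(A^{N-\mu}).
\end{equation}

Let $(I,J)$ be a $k$-pair, generated by the regular sequences
$\varphi=(\varphi_1,\dots,\varphi_k)$ and $f=(f_1,\dots,f_n)$. The Koszul
complexes on $\varphi$ and $f$ resolve $R/I$ and $R/J$, so that
\begin{equation}\label{tor}
\Tor^R(R/I,R/J)\cong H(\varphi;R/J)\cong H(\varphi,f;R).
\end{equation}
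The middle term depends only on the classes of the $\varphi_j$ modulo $J$.
These classes can be prescribed at will.

\begin{Lemma}\label{lift}
Let $J$ be an $\fm$-primary ideal of $R$, let $k\le n$, and let
$\psi_1,\dots,\psi_k\in\fm$. There is a regular sequence
$\varphi_1,\dots,\varphi_k$ in $\fm$ with $\varphi_j\equiv\psi_j$ modulo $J$.
\end{Lemma}

\begin{proof}
Suppose that $\varphi_1,\dots,\varphi_{j-1}$ have been chosen. The associated
primes of the ideal they generate have height $j-1<n$, so none of them
contains $J$. By the coset form of prime avoidance \cite[Theorem 124]{kap},
some element $\varphi_j$ of $\psi_j+J$ lies in none of them.
\end{proof}

The next lemma allows us to calculate over fields even when $R$ contains none.
Put
\[
A_d=\ZZ[X_1,\dots,X_d]/(X_1^2,\dots,X_d^2).
\]

\begin{Lemma}\label{base}
Let $d\le n$ and $k\le n$. Let $\psi_1,\dots,\psi_k\in\ZZ[X_1,\dots,X_d]$ be
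quadratic forms, possibly zero, and suppose that the numbers
$h_i=\dim_{\FF}H_i(\psi;A_d\otimes\FF)$ are the same for all fields $\FF$. Then
there is a $k$-pair in $R$ with $t_i=h_i$ for every $i$.
\end{Lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be a regular system of parameters of $R$, and put
\[
J=(x_1^2,\dots,x_d^2,x_{d+1},\dots,x_n),\qquad R'=R/(x_{d+1},\dots,x_n).
\]
Regard $R'$ as an algebra over $S=\ZZ[X_1,\dots,X_d]$ by $X_j\mapsto x_j$. By
Lemma \ref{lift} and \eqref{tor}, there is a $k$-pair $(I,J)$ whose Tor is the
homology of $K\otimes_SR'$, where $K=K(\psi;A_d)$.

Let $M$ be a graded $S$-module which is free of finite rank over $\ZZ$. Its
filtration by degree refines to one whose quotients are copies of
$\ZZ=S/(X_1,\dots,X_d)$. The elements $x_1,\dots,x_d$ form a regular sequence
which generates the maximal ideal of $R'$. Hence $\Tor_j^S(M,R')=0$ for $j>0$,
and $\ell(M\otimes_SR')$ is the rank of $M$ over $\ZZ$.

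The terms of $K$ are modules of this kind. So are the $H_i(K)$: by the
universal coefficient theorem, the hypothesis says that $H_i(K)$ is free
abelian of rank $h_i$. The two hyper-Tor spectral sequences of $K$ and $R'$
therefore collapse and give $H_i(K\otimes_SR')\cong H_i(K)\otimes_SR'$. This
module has length $h_i$.
\end{proof}

Finally, let $A$ be an Artinian Gorenstein local ring and $\psi$ a sequence of
$k\ge1$ elements of $A$. The complex $K(\psi;A)$ is self-dual, and the functor
$\Hom_A(\,\cdot\,,A)$ is exact and preserves length. Also, the alternating sum
of the lengths of the terms of $K(\psi;A)$ is zero. Consequently
\begin{equation}\label{duality}
\ell H_i(\psi;A)=\ell H_{k-i}(\psi;A),\qquad
\sum_i(-1)^i\,\ell H_i(\psi;A)=0 .
\end{equation}

\section{The key calculation}\label{key}

All the examples are built from the two in the following lemma.

\begin{Lemma}\label{calc}
Let $\FF$ be a field.
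\begin{enumerate}
\item[{\rm (a)}] For $A=\FF[x,y,u]/(x^2,y^2,u^2)$ and $\psi=(yu,\,xu,\,xy)$, the
Poincar\'e polynomial of $H(\psi;A)$ is $P_+$.
\item[{\rm (b)}] For $A=\FF[x,y,u,v]/(x^2,y^2,u^2,v^2)$ and
$\psi=(xy,\,uv,\,xu+yv)$, the Poincar\'e polynomial of $H(\psi;A)$ is $P_-$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In view of \eqref{duality}, it suffices to determine the dimensions of $H_0$
and $H_1$. Write $A^j$ for the component of $A$ of degree $j$. The
differential $d_2\colon K_2\to K_1$ is given by
\begin{equation}\label{dtwo}
\begin{split}
d_2(\alpha\,e_2e_3+\beta\,e_3e_1+\gamma\,e_1e_2)
={}&(\beta\psi_3-\gamma\psi_2)e_1+(\gamma\psi_1-\alpha\psi_3)e_2\\
&+(\alpha\psi_2-\beta\psi_1)e_3 .
\end{split}
\end{equation}
It is the direct sum of maps
$d_2^j\colon(A^j)^{\oplus3}\to(A^{j+2})^{\oplus3}$. In both cases the $\psi_j$
are linearly independent, so $d_2^0$ is injective and has rank $3$.

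(a) The dimensions of the $A^j$ are $1,3,3,1$. The ideal generated by $\psi$ is
$A^2\oplus A^3$, of dimension $4$; hence $\dim H_0=4$. The map $d_2^1$ is
surjective, since
\[
d_2(x\,e_1e_2)=xyu\,e_2,\qquad d_2(y\,e_2e_3)=xyu\,e_3,\qquad
d_2(u\,e_3e_1)=xyu\,e_1 .
\]
The maps $d_2^j$ with $j\ge2$ are zero. Thus $d_2$ has rank $6$, and
$\dim H_1=24-4-6=14$.

(b) The dimensions of the $A^j$ are $1,4,6,4,1$. Let $E$ be the span of $x,y$
and $E'$ the span of $u,v$. Then
\[
A^1=E\oplus E',\qquad A^3=xyE'\oplus uvE .
\]
The three multiplication maps from $A^1$ to $A^3$ behave as follows.

\smallskip
-- The form $\psi_1$ annihilates $E$ and maps $E'$ isomorphically onto $xyE'$.

-- The form $\psi_2$ annihilates $E'$ and maps $E$ isomorphically onto $uvE$.

-- The form $\psi_3$ maps $E$ isomorphically onto $xyE'$ and $E'$
isomorphically onto $uvE$.
\smallskip

\noindent The last statement comes from the identities
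\[
x\psi_3=xyv,\qquad y\psi_3=xyu,\qquad u\psi_3=yuv,\qquad v\psi_3=xuv .
\]
In particular, the ideal generated by $\psi$ contains $A^3$ and $A^4$. It has
dimension $3+4+1=8$, and $\dim H_0=8$.

We claim that $d_2^1$, a map between spaces of dimension $12$, is injective.
Let $\alpha,\beta,\gamma\in A^1$ be such that \eqref{dtwo} vanishes. From
$\alpha\psi_2=\beta\psi_1$ and $uvE\cap xyE'=0$ we conclude that both products
are zero. Hence $\alpha\in E'$ and $\beta\in E$. Now $\beta\psi_3\in xyE'$,
whereas $\gamma\psi_2\in uvE$. The equation $\beta\psi_3=\gamma\psi_2$
therefore gives $\beta=0$ and $\gamma\in E'$. Similarly, $\gamma\psi_1\in xyE'$
and $\alpha\psi_3\in uvE$, so the equation $\gamma\psi_1=\alpha\psi_3$ gives
$\alpha=0$ and $\gamma\in E$. Thus $\gamma=0$ as well, which proves the claim.

The map $d_2^2$ is surjective, since
\[
d_2(xy\,e_1e_2)=-xyuv\,e_1,\qquad d_2(uv\,e_1e_2)=xyuv\,e_2,\qquad
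d_2(uv\,e_3e_1)=-xyuv\,e_3 .
\]
The maps $d_2^j$ with $j\ge3$ are zero. Thus $d_2$ has rank $3+12+3=18$, and
$\dim H_1=48-8-18=22$.
\end{proof}

\section{The proof of the length theorem}\label{proof}

The ring $R/J$ is Artinian and Gorenstein. By \eqref{tor} and \eqref{duality},
we have $t_1=t_0$ when $k=1$, and we have $t_2=t_0$ and $t_1=2t_0$ when $k=2$.
Thus \eqref{conj} holds for $k\le2$.

Let $a$ and $b$ be as in Theorem \ref{main}, and put $d=3a+4b$. Divide the
variables $X_1,\dots,X_d$ into $a$ sets of three and $b$ sets of four. On each
set of three take the forms of Lemma \ref{calc}(a), and on each set of four
take those of Lemma \ref{calc}(b). Add $k-3a-3b$ zeros, and call the resulting
sequence $\psi$. Over any field $\FF$, the complex $K(\psi;A_d\otimes\FF)$ is
the tensor product of the complexes in Lemma \ref{calc} and an exterior algebra
on $k-3a-3b$ generators with zero differential. By the K\"unneth theorem, the
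Poincar\'e polynomial of its homology is the right-hand side of
\eqref{product}. Lemma \ref{base} now yields the required $k$-pair.

The choices $(a,b)=(1,0)$ and $(a,b)=(0,1)$ give (i) and (ii), by \eqref{plus}
and \eqref{minus}. In particular \eqref{conj} fails for every $k\ge3$. Since
$P_+(1)=36$ and $P_-(1)=60$, the pair in \eqref{product} satisfies
\[
\frac{T(1)}{2^kt_0}=\Bigl(\frac98\Bigr)^a\Bigl(\frac{15}{16}\Bigr)^b .
\]
The choices $(\lfloor k/3\rfloor,0)$ and $(0,\lfloor k/4\rfloor)$ are allowed
because $k\le n$, and they give (iii). This proves Theorem \ref{main}.

\begin{proof}[Proof of Complement I]
Here $J=(x^2,y^2,u^2,v^2)$. Let $\psi$ be as in Lemma \ref{calc}(b). For
$c=(c_{jl})\in\CC^{12}$ put
\[
\varphi_j=\psi_j+c_{j1}x^2+c_{j2}y^2+c_{j3}u^2+c_{j4}v^2,\qquad j=1,2,3 .
\]
The equations $\varphi_1=\varphi_2=\varphi_3=0$ define a subscheme $Z$ of
$\mathbb P^3\times\CC^{12}$. The four squares have no common zero in
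$\mathbb P^3$, so $Z$ is a bundle of affine $9$-spaces over $\mathbb P^3$. It
is thus smooth of dimension $12$, and the locus $f=0$ in $Z$ has dimension
$11$. By generic smoothness, for general $c$ the fibre of $Z$ over $c$ is
finite and reduced, and $f$ vanishes at none of its points.

For such a $c$, the sequence $\varphi$ is regular and defines a cone $X$ which
is a union of lines and is smooth away from the origin. On each line $f$ is a
non-zero multiple of the cube of a coordinate, so it has no critical point
there except the origin. By \eqref{tor} and Lemma \ref{calc}(b), $T=P_-$. It
remains to recall that $\Tor_1^R(R/I,R/J)\cong(I\cap J)/IJ$.
\end{proof}

For the other two complements, put $\fa=I+J$ and $g=(\varphi,f)$. Then $g$ is
a system of $N=n+k$ generators of $\fa$, and $t_i=\ell H_i(g;R)$ by
\eqref{tor}. Nothing else about $I$ and $J$ will be used.

\begin{proof}[Proof of Complement II]
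If $\fa\not\subseteq\fm^2$, some $g_j$ is a regular parameter. We may then omit
$g_j$ and replace $R$ by $R/(g_j)$. Conversely, we may adjoin a power series
variable to $R$ and append it to $g$. Neither operation changes $B$, the Koszul
homology, or the difference $k=N-\dim R$. We can therefore suppose that
$\dim R=2$ in the first statement and that $\dim R=3$ in the second.

Let $\dim R=2$. By \eqref{redundant} we may assume that $g$ is a minimal system
of generators, now allowing $k=0$. By the Hilbert--Burch theorem we may further
assume that $g$ consists of the maximal minors of an $N\times(N-1)$ matrix $M$
with entries in $\fm$. Let $Y$ be a matrix of indeterminates of the same size,
let $\tilde R=R[Y]_{(\fm,Y)}$, and let $\tilde g$ be the sequence of maximal
minors of $Y$. The ring $\tilde B=\tilde R/(\tilde g)$ is a Cohen--Macaulay
domain of codimension two \cite[\S7.3]{bh}.

The non-zero Koszul homology modules of a Cohen--Macaulay ideal of height two
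in a regular local ring are maximal Cohen--Macaulay modules over the quotient
ring \cite{ah}, \cite{huneke}. This applies to
$\tilde H_i=H_i(\tilde g;\tilde R)$. Localization at the prime $(\tilde g)$,
together with \eqref{redundant}, shows that $\tilde H_i$ has rank $\binom ki$
over $\tilde B$.

The entries of $Y-M$ form a regular sequence $w$ in $\tilde R$ with quotient
$R$, and they form a system of parameters of $\tilde B$. Hence $w$ is regular
on each non-zero $\tilde H_i$, and $H_i(g;R)\cong\tilde H_i/w\tilde H_i$. With
$e$ denoting multiplicity, we obtain from \cite[\S4.7]{bh}
\[
t_i=e(w;\tilde H_i)=\binom ki e(w;\tilde B)=\binom ki t_0 .
\]

Now let $\dim R=3$, with $2$ invertible. Let $\delta$ be the kernel of the
multiplication map $\Sym^2_R\fa\to\fa$. The exact sequence of Simis and
Vasconcelos \cite{sv},
\[
0\longrightarrow\delta\longrightarrow H_1(g;R)\longrightarrow B^N
\longrightarrow\fa/\fa^2\longrightarrow0,
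\]
gives
\begin{equation}\label{svlength}
t_1=(k+3)t_0+\ell(\delta)-\ell(\fa/\fa^2).
\end{equation}

Let $F$ be the minimal free resolution of $B$ over $R$. The signed
interchange of factors is an involution $\sigma$ of $F\otimes_RF$. Let $G^+$
and $G^-$ be its eigencomplexes for the eigenvalues $1$ and $-1$, and write
$\chi$ for the alternating sum of the lengths of homology. The alternating sum
of the ranks of $F$ is zero, so $\chi(G^+)+\chi(G^-)=0$. The second Adams
operation multiplies $\chi$ by $2^{\dim R}$ \cite{gs}; in the form used in
\cite{walker}, this says that $\chi(G^+)-\chi(G^-)=8t_0$. Therefore
\begin{equation}\label{adams}
\chi(G^-)=-4t_0 .
\end{equation}

We determine the homology of $G^-$. It vanishes in degree zero, since $B$ is
cyclic, and in degrees above three. Put $P=F/F_0$, a resolution of $\fa$
shifted by one. The kernel $C$ of $F\otimes F\to P\otimes P$ has no homology
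above degree one, and
\[
H_1(C)=\{(\alpha,-\alpha);\ \alpha\in\fa\}\subseteq\fa\oplus\fa .
\]
The homology sequence thus contains
\[
0\longrightarrow H_2(F\otimes F)\longrightarrow\fa\otimes_R\fa
\longrightarrow\fa\longrightarrow H_1(F\otimes F)\longrightarrow0,
\]
where the middle arrow is multiplication, up to sign. The involution $\sigma$
acts on $\fa$ as $-1$, and on $\fa\otimes\fa$ as the negative of the ordinary
interchange. Hence $H_1(G^-)\cong\fa/\fa^2$ and $H_2(G^-)\cong\delta$.

By local duality, $H_3(G^-)$ has the same length as $H^6(\Hom_R(G^-,R))$. Now
\[
H^6(\Hom_R(F\otimes F,R))\cong\omega\otimes_B\omega .
\]
Since $F_3$ lies in odd degree, $\sigma$ acts on this module as the negative of
the ordinary interchange. Consequently $\ell H_3(G^-)=\ell(\Sym^2_B\omega)$,
and \eqref{adams} becomes
\[
-\ell(\fa/\fa^2)+\ell(\delta)-\ell(\Sym^2_B\omega)=-4t_0 .
\]
Substitution in \eqref{svlength} gives
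$t_1=(k-1)t_0+\ell(\Sym^2_B\omega)$. Since $\ell(\omega)=t_0$, this is
\eqref{error}.
\end{proof}

\begin{proof}[Proof of Complement III]
Let $\tilde\fa\subseteq\tilde R=R[[s]]$ be as in the definition of
smoothability. The ring $\tilde B=\tilde R/\tilde\fa$ is Cohen--Macaulay of
dimension one, with parameter $s$, and $\tilde\fa/s\tilde\fa\cong\fa$. Lift $g$
to a sequence $\tilde g$ in $\tilde\fa$. By Nakayama's lemma, $\tilde g$
generates $\tilde\fa$.

Put $\tilde H_i=H_i(\tilde g;\tilde R)$. At a minimal prime $\fp$ of
$\tilde\fa$, the ideal $\tilde\fa_{\fp}$ is generated by a regular sequence of
length $n$. By \eqref{redundant}, $(\tilde H_i)_{\fp}$ is free of rank
$\binom ki$ over $\tilde B_{\fp}$. The homology sequence of multiplication by
$s$ on $K(\tilde g;\tilde R)$ embeds $\tilde H_i/s\tilde H_i$ in $H_i(g;R)$.
The associativity formula for multiplicities \cite[\S4.7]{bh} now gives, for
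$0\le i\le k$,
\[
t_i\ \ge\ \ell(\tilde H_i/s\tilde H_i)\ \ge\ e(s;\tilde H_i)
=\binom ki e(s;\tilde B)=\binom ki t_0 .\qedhere
\]
\end{proof}

\end{document}
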